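\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Leb}{\mathrm{Leb}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Piecewise smooth iterated function systems]{Iterated function systems of piecewise smooth interval maps at the transition to chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study iterated function systems of finitely many piecewise smooth interval maps for which Lebesgue measure is stationary. The maps may be nonlinear, discontinuous and non-injective. If some of them are contractions whose images cover the interval, then the sign of the Lyapunov exponent alone decides between synchronization, intermittency and divergence. In particular, at a vanishing exponent the image of the whole interval shrinks to a point in probability, while almost surely every subinterval returns to a fixed size infinitely often.

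Under a weaker condition we show that the sample measures are finitely supported if the exponent is nonpositive, and absolutely continuous otherwise. No assumption is made on the rate of mixing, on the variance of the derivative, or on the orbits of the discontinuities. An affine example shows that the scenario fails in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the two-point motions of nonlinear and discontinuous iterated function systems on the unit interval. Take maps $f_0,\dots,f_M$ of $[0,1]$ and probabilities $p_0,\dots,p_M>0$. We assume that each $f_i$ has finitely many \emph{branches}: $[0,1]$ is divided into finitely many intervals, on the interior of which $f_i$ is strictly monotone and absolutely continuous, with $\ln|f_i'|$ of bounded variation. Piecewise $C^2$ maps with derivative bounded away from zero are examples. Let $\omega=(\omega_n)_{n\in\mathbb Z}$ consist of independent symbols with distribution $(p_i)$, let $\sigma$ be the shift, and write
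\[
f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}.
\]
The \emph{two-point motion} is the Markov chain $(f^n_\omega(x),f^n_\omega(y))$. We call the system \emph{conservative} if Lebesgue measure is stationary, $\Leb=\sum_i p_i(f_i)_*\Leb$. Its Lyapunov exponent is then
\[
\chi=\sum_{i=0}^M p_i\int_0^1\ln|f_i'(x)|\,dx .
\]

Homburg and Kalle \cite{HK} studied the conservative system formed by $f_0(x)=Nx \bmod 1$ and the contractions $f_i(x)=(x+i-1)/M$, with $p_1=\dots=p_M$. They found a phase transition from synchronization to divergence, with intermittency at $\chi=0$. They asked whether this scenario is typical for wider classes of systems, such as nonlinear maps and analogues in higher dimension. We show that it holds for every conservative system that shares one feature of their model:
\begin{itemize}
\item[(C)] Some of the $f_i$ are contractions of $[0,1]$, and the images of these contractions cover $[0,1]$.
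\end{itemize}
Write $D_n(\omega)=\diam f^n_\omega([0,1])$.

\begin{theorem}\label{t:main}
For a conservative system that satisfies \textup{(C)} the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chi<0$, then almost surely $D_n\to0$ exponentially fast.
\item If $\chi=0$, then $D_n\to0$ in probability, and almost surely
\[
\lim_{n\to\infty}\frac1n\#\{0\le j<n\;;\;D_j<\varepsilon\}=1\quad\text{for every }\varepsilon>0 .
\]
On the other hand, there is $\beta>0$ such that, almost surely, every nonempty open interval $U$ satisfies $\limsup_{n}\diam f^n_\omega(U)\ge\beta$.
\item If $\chi>0$, then for almost all $\omega$ and Lebesgue almost all $(x,y)$,
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\#\{0\le j<n\;;\;|f^j_\omega(x)-f^j_\omega(y)|<\varepsilon\}=0 .
\]
\end{enumerate}
\end{theorem}

Conservative systems form a large class. In the model of \cite{HK} one may replace $f_0$ by any nonlinear piecewise expanding map that preserves Lebesgue measure, and $\chi$ again crosses zero as $p_0$ varies. Arbitrary maps $f_1,\dots,f_M$ with small probabilities are completed to a conservative system by the increasing homeomorphism $f_0$ with $p_0(f_0)_*\Leb=\Leb-\sum_{i\ge1}p_i(f_i)_*\Leb$. Finally, a system with a stationary density that has bounded variation and is bounded away from zero is conjugate to a conservative one.

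We relate the three cases to earlier work.

\begin{description}
\item[$\chi<0$] Contraction of a neighborhood of a typical orbit is the classical route to synchronization, see Le Jan \cite{LJ} and, for circle homeomorphisms, Malicet \cite{Mal}. Discontinuities are avoided by a Borel--Cantelli argument as in \cite{HK}.

\item[$\chi=0$] This is the main case. For stochastic flows with non-degenerate noise it was treated by Baxendale and Stroock \cite{BS,Bax}. Goverse, Homburg and Lamb \cite{GHL} treated smooth circle coverings with uniformly distributed additive noise. They use a spectral gap that comes from the absolute continuity of the noise, and they leave finite iterated function systems open. A spectral gap is not available to us, since correlations decay like $n^{-3/2}$ already in an affine model \cite{TT}. In \cite{HK} the logarithm of the derivative is a random walk that does not depend on the position, and this is lost for nonlinear maps. Gonz\'alez-Tokman and Oldfield \cite{GO} analyze the critical parameter for a pair of Blaschke products. Gorodetski and Kleptsyn \cite{GK} obtain synchronization for certain piecewise isometries by a different mechanism.

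\item[$\chi>0$] Absolutely continuous invariant measures under expansion on average go back to Pelikan \cite{Pel} and Buzzi \cite{Buz}. Our argument is a one-dimensional version of the construction of random SRB measures by Ledrappier and Young \cite{LY}.
\end{description}

Our second result concerns the \emph{sample measures}
\[
\mu_\omega=\lim_{n\to\infty}\mu_{\omega,n},\qquad \mu_{\omega,n}=(f^n_{\sigma^{-n}\omega})_*\Leb ,
\]
and the stationary measure $\mu^{(2)}=\EE(\mu_\omega\times\mu_\omega)$ of the two-point motion. It needs less than (C).
\begin{itemize}
\item[(E)] Lebesgue measure is ergodic. Moreover, there is a map $T$ of the interval with $\inf|T'|>1$ that, on each of finitely many intervals, is a composition of branches and inverses of branches of the system.
\end{itemize}
The second requirement holds if one of the maps is expanding. We check in Section~\ref{s:T} that (C) implies (E).

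\begin{theorem}\label{t:main2}
For a conservative system that satisfies \textup{(E)} the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\chi\le0$, there is an integer $k$ such that almost every $\mu_\omega$ is uniformly distributed on $k$ points. Under \textup{(C)} we have $k=1$, and Lebesgue measure on the diagonal is the only stationary probability measure of the two-point motion.
\item If $\chi>0$, almost every $\mu_\omega$ is absolutely continuous, and so is $\mu^{(2)}$. The distribution of the two-point motion started in $\Leb\times\Leb$ converges to $\mu^{(2)}$ in total variation.
\end{enumerate}
\end{theorem}

Thus singular continuous sample measures do not occur, and Le Jan's theorem on atomic sample measures \cite{LJ} extends here to a vanishing exponent. For $k=1$ the position is a function of the past symbols. The natural extension of the skew product, a nonlinear version of the heterochaos baker map, is then isomorphic to the Bernoulli shift; compare \cite[Theorem~2.8]{STYY}.

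Section~\ref{s:skew} introduces a class of Markov chains that contains our systems and their time reversals. The theorems are proved in Section~\ref{s:2point}, according to the sign of $\chi$. Section~\ref{s:final} shows that neither conservativity nor (E) can be dropped, and gives the example in dimension three. The case $\chi=0$ rests on estimates for Birkhoff sums, which are derived in Appendix~\ref{s:A}.

\section{Skew product systems}\label{s:skew}

\subsection{Conservative chains and time reversal}

A \emph{branch} is a strictly monotone, absolutely continuous map $g$ from an open interval $J_g\subset(0,1)$ into $(0,1)$ for which $\ln|g'|$ has bounded variation. Write $g_*u$ for the density of the push-forward of $u(x)\,dx$. A \emph{conservative chain} is a finite family of branches with weights $p_g\colon J_g\to(0,1]$, extended by zero, such that $\ln p_g$ has bounded variation on $J_g$ and
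\[
\sum_g p_g=1,\qquad \sum_g g_*p_g=1 .
\]
Statements on derivatives and weights are meant outside a countable set.

The chain jumps from $x$ to $g(x)$ with probability $p_g(x)$. Let $(x_n,g_n)_{n\in\mathbb Z}$ be the stationary process in which $x_n$ is uniformly distributed and $x_{n+1}=g_n(x_n)$. Put
\[
G_{k,l}=g_{l-1}\circ\dots\circ g_k,\qquad S_{k,l}=\ln|G_{k,l}'(x_k)|,\qquad S_n=S_{0,n},\qquad \chi=\EE S_1 .
\]
The transition operator is $P\varphi=\sum_g p_g\,\varphi\circ g$, and $P^*\rho=\sum_g g_*(p_g\rho)$ is its adjoint. For a finite word $\gamma$ of branches, $p_\gamma(y)$ is the probability that the chain started at $y$ follows $\gamma$. The letters $C,c$ denote positive constants that depend only on the chain and may change from line to line.

The \emph{reversed chain} has branches $g^{-1}$ and weights $g_*p_g$. It is again a conservative chain, it describes the past of the stationary process, and its exponent is $-\chi$. Condition (E) makes sense for chains and is preserved by reversal.

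A conservative iterated function system is the chain formed by the branches of the $f_i$ with weights $p_i$. In this case $\mu_{\omega,n}$ is the conditional distribution of $x_0$ given $\omega_{-n},\dots,\omega_{-1}$. By martingale convergence it converges weakly, almost surely, to the conditional distribution $\mu_\omega$ of $x_0$ given all past symbols. We have $\mu_{\sigma\omega}=(f_{\omega_0})_*\mu_\omega$.

\subsection{Distortion}

Let $\zeta$ be the finite measure on $\mathbb R$ obtained by adding, over all branches $g$, the total variation measures of $\ln|g'|$ and $\ln p_g$ on $J_g$ and atoms of mass $2$ at the endpoints of $J_g$. Write $B(x,\delta)=(x-\delta,x+\delta)$. As $x_j$ is uniformly distributed,
\begin{equation}\label{e:zeta}
\EE\,\zeta(B(x_j,\delta))\le C\delta .
\end{equation}

\begin{lemma}\label{l:dist}
Suppose $\sum_{j=k}^{l-1}\zeta(B(x_j,\delta_j))\le\eta\le1$. Let $U\ni x_k$ be an interval with $|U|\,e^{1+S_{k,j}}<\delta_j$ for $k\le j<l$. Then for $k\le j\le l$ the map $G_{k,j}$ is defined on $U$, and both $\ln|G_{k,j}'|$ and $\ln p_{(g_k,\dots,g_{j-1})}$ oscillate by at most $\eta$ on $U$.
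\end{lemma}

\begin{proof}
If the statement holds up to $j<l$, then $G_{k,j}(U)\subset B(x_j,\delta_j)$. This ball contains no endpoint of $J_{g_j}$, so it lies in $J_{g_j}$. The next step increases each oscillation by at most $\zeta(B(x_j,\delta_j))$.
\end{proof}

\begin{lemma}\label{l:stable}
Consider an ergodic chain with $\chi<0$. Almost surely $x_0$ lies in an open interval with rational endpoints on which, for all $n$, the map $G_{0,n}$ is defined and $\ln|G_{0,n}'|$ and $\ln p_{(g_0,\dots,g_{n-1})}$ oscillate by at most $1$.
\end{lemma}

\begin{proof}
By \eqref{e:zeta}, the sum $\sum_{j\ge0}\zeta(B(x_j,\delta(j+1)^{-2}))$ tends to zero almost surely as $\delta$ decreases to zero. Since $S_j/j\to\chi$, Lemma~\ref{l:dist} applies to every sufficiently small interval around $x_0$.
\end{proof}

\subsection{An expanding map}\label{s:T}

Let $T$ be as in (E) and let $\cL$ be its transfer operator. By \cite{HoK,Ryc}, $\cL$ is power bounded and quasi-compact on the space $\BV$ of functions of bounded variation. The map $T$ has finitely many ergodic invariant densities $h_j\in\BV$, whose basins $B_j$ partition the interval up to a null set. With $K=\frac12(I+\cL)$ and $\Pi\psi=\sum_j\big(\int_{B_j}\psi\big)h_j$, it follows that for some $\vartheta<1$,
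\begin{equation}\label{e:LY}
\|\cL^n1\|_\infty\le C,\qquad \|K^n\psi-\Pi\psi\|_\infty\le C\vartheta^n\|\psi\|_{\BV}.
\end{equation}

Now assume (C). The inverse branches of the contractions provide a map $T$. Further, every open interval contains the image of $[0,1]$ under some composition of the contractions. A set that is invariant for the system is invariant for $T$. Hence the set or its complement contains, up to a null set, the support of $h_1$, and therefore an interval. By the previous observation that one has full measure. So (C) implies (E).

\section{Two-point dynamics}\label{s:2point}

Fix $r\in(0,1)$. We call a time segment $[k,l]$, $k<l$, a \emph{trap of depth $t$} if $G_{k,l}$ is defined on $B(x_k,r)$ and, on this ball,
\[
|G_{k,j}'|\le 1/r\quad(k\le j\le l),\qquad |G_{k,l}'|\le e^{-t}.
\]
The image of the ball then lies in $B(x_l,e^{-t})$. Let $A^l_t$ be the event that some trap of depth $t$ ends at time $l$. The function
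\[
m(t)=\PP(A^0_t)
\]
is non-increasing. We say that the chain \emph{has deep traps} if $\inf_t m(t)>0$ for some $r$. The next lemma explains the use of this notion.

\begin{lemma}\label{l:cons}
Consider a conservative iterated function system that satisfies \textup{(E)} and has deep traps. Then the conclusions of Theorem~\ref{t:main2}\textup{(i)} hold. Under \textup{(C)}, $D_n\to0$ in probability, and almost surely $\{n\,;\,D_n<\varepsilon\}$ has density one for each $\varepsilon>0$.
\end{lemma}

\begin{proof}
A trap $[-n,0]$ of depth $t$ gives $\mu_{\omega,n}(B(x_0,e^{-t}))\ge2r$, and $n$ is large if $t$ is large. So $\mu_\omega(\{x_0\})\ge2r$ on $\bigcap_tA^0_t$, which has positive probability. The stationary ergodic sequence $\mu_{\sigma^n\omega}(\{x_n\})$ is non-decreasing, hence almost surely constant. Thus $\mu_\omega$ consists of $k$ atoms of mass $1/k$.

Assume (C). The diameters $D_n(\sigma^{-n}\omega)$ decrease to a limit $D_\infty$. Choose $l$ so that all compositions of $l$ of the contractions have images shorter than $r$. These images cover $[0,1]$. So from almost every point the reversed chain follows, with probability at least some $c_0>0$, inverse branches of such a composition. The least $n$ for which $[-n,0]$ is a trap of depth $t$ is a stopping time for the reversed chain. By the strong Markov property,
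\[
\PP(D_\infty\le2e^{-t})\ge c_0\,m(t).
\]
Hence $D_\infty=0$ with positive probability. The images $f^n_{\sigma^{-n}\omega}([0,1])$ contain $x_0$, which almost surely is a continuity point of $f_{\omega_0}$. So the event $D_\infty=0$ is forward invariant under $\sigma$, and has probability one.

It follows that $k=1$ and $\EE D_n\to0$. As $D_n(\omega)\le D_l(\sigma^{n-l}\omega)$ for $n\ge l$, Birkhoff's theorem gives $\limsup_n\frac1n\sum_{j<n}D_j\le\EE D_l$ for each $l$, which proves the statement on densities. Finally, $\EE D_n\to0$ implies that the distribution of $f^n_\omega(x)$ converges weakly to $\Leb$ for every $x$, and that every stationary probability measure of the two-point motion lives on the diagonal.
\end{proof}

\subsection{$\chi<0$ (Synchronization)}

By Lemma~\ref{l:stable} there is $r$ such that, with positive probability, for every $t$ all long segments $[0,n]$ are traps of depth $t$. By stationarity the chain has deep traps. Lemma~\ref{l:cons} gives Theorem~\ref{t:main2}(i) for $\chi<0$.

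\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(i)}]
Lemma~\ref{l:stable} provides an open interval $U$ for which $\diam f^n_\omega(U)$ decays exponentially with positive probability. Some composition maps $[0,1]$ into $U$, so $D_n$ decays exponentially with positive probability. Since $D_{n+1}(\omega)\le D_n(\sigma\omega)$, ergodicity of the shift makes this probability one.
\end{proof}

\subsection{$\chi=0$ (Intermittency)}

The following is the central result of the article.

\begin{theorem}\label{t:traps}
Every conservative chain that satisfies \textup{(E)} and $\chi=0$ has deep traps.
\end{theorem}

Here is the idea. As in the construction of Loynes \cite{Loy}, we look for traps at the record times of the backward sums $-S_{-n,0}$. These times are sparse, so the positions at these times need not be uniformly distributed. They might well cluster near the discontinuities, and we do not try to exclude this.

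Instead we use induction on the depth. To pass from depth $t$ to depth $L=t^{5/4}$ we attach a long contracting segment to an existing trap. The image of the trap is exponentially small in $t$, while the new segment has polynomial length, so discontinuities and distortion hardly matter. The difficulty is that the trap must end where the new segment starts. We show that the starting points of new segments have a density $O(t^{11/8})$ that is nearly constant on a grid of polynomial mesh. The end points of traps are equidistributed on this grid outside a set of measure about $t^{-3/2}$. The two therefore match.

We may halve all weights and add the identity as a branch of weight $\frac12$. This preserves (E) and $\chi=0$. Deleting the identity steps from the past of the new chain gives the past of the old one, and turns traps into traps. In the next two lemmas we assume that the chain is \emph{lazy} in this sense. The first lemma starts the induction.

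\begin{lemma}\label{l:start}
There is $r>0$ such that $m(t)\ge\exp(-t^{1/8})$ for all large $t$.
\end{lemma}

\begin{proof}
Let $\QQ$ be the law of the chain in Lemma~\ref{l:gauss} with $\varepsilon_j=\varepsilon_0(j+1)^{-12/25}$. Under $\QQ$ every $x_j$ is uniformly distributed, and that lemma gives
\[
\QQ(S_j>-cj^{13/25})\le\exp(-c'j^{1/25})
\]
for some $c,c'>0$. Using also \eqref{e:zeta}, we find $C_0$ and $\delta>0$ such that, with $\QQ$-probability at least $\frac12$,
\[
S_j\le C_0-cj^{13/25}\ \text{ for all } j\ge0,\qquad \sum_{j\ge0}\zeta\big(B(x_j,\delta(j+1)^{-2})\big)\le1 .
\]
For small $r$, Lemma~\ref{l:dist} shows that on this event each $[0,n]$ is a trap of depth $cn^{13/25}-C_0-1$.

Over the first $n$ steps, the relative entropy $h$ of $\QQ$ with respect to $\PP$ is at most $C\sum_{j<n}\varepsilon_j^2\le Cn^{1/25}$. An event in these steps with $\QQ$-probability at least $\frac12$ has $\PP$-probability at least $\frac14e^{-2h}$. Hence $m(t)\ge\exp(-Ct^{1/13})$ for large $t$.
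\end{proof}

\begin{lemma}\label{l:step}
Fix $r$. If $t$ is large enough and $m(t)\ge\exp(-t^{1/8})$, then
\[
m(t^{5/4})\ge(1-t^{-1/40})\,m(t).
\]
\end{lemma}

\begin{proof}
Put
\[
m=m(t),\quad L=t^{5/4},\quad N_0=\lceil t^{7/4}\rceil,\quad N=\lceil t^{21/8}\rceil,\quad \eta=t^{-1/16},
\]
and $w_s(x)=\PP(A^0_s\mid x_0=x)$. Divide $(0,1)$ into $N^4$ intervals of equal length, called \emph{cells}. For a cell $J$ let $J^+$ be the concentric interval of three times its length.

\medskip\noindent\textsc{Step 1: end points of traps.} We claim that, outside a union of cells of total length $O(t^{-3/2}\ln^2t)$, the average of $w_{t/2}$ over each cell is at least $(1-2\eta)m$.

The probability density $w_t/m$ is bounded by $\exp(t^{1/8})$. By Lemma~\ref{l:equi}(a) there is $n<N_0$ such that $\rho=P^{*n}w_t/m$ satisfies $\cE(\sqrt\rho)\le Ct^{-13/8}$. By Lemma~\ref{l:equi}(b), the cells on which $\rho$ has average below $1-\eta$ have total length $O(t^{-3/2}\ln^2t)$. Note that $m\rho(x)=\PP(A^{-n}_t\mid x_0=x)$.

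Consider the event
\[
\max_{-n\le j\le0}|S_{-n,j}|\le t/4,\qquad \sum_{j=-n}^{-1}\zeta(B(x_j,e^{-t/2}))\le1 .
\]
By \eqref{e:tail} and \eqref{e:zeta} it fails with probability at most $\exp(-ct^{1/4})$. On this event Lemma~\ref{l:dist}, applied to $B(x_{-n},e^{-t})$, shows that $A^{-n}_t$ implies $A^0_{t/2}$. So $w_{t/2}\ge m\rho-u$, where $u\ge0$ and $\int u\le\exp(-ct^{1/4})$. The cells on which $u$ has average above $\eta m$ have total length at most $\exp(t^{1/8}-ct^{1/4})/\eta$. This proves the claim.

\medskip\noindent\textsc{Step 2: starting points of contracting segments.} Define
\[
R_n=\max_{0\le k\le n}(-S_{-k,0}),\qquad \ell_n=\big|[R_{n-1},R_n]\cap[L,2L]\big|\quad(n\ge1).
\]
Then $\ell_n\le C$ and $\sum_{n=1}^N\ell_n\le L$, with equality in the latter if $R_N\ge2L$. If $\ell_n>0$, then $n$ is a record time, so
\begin{equation}\label{e:record}
S_{-n,j}\le0\quad(-n\le j\le0),\qquad S_{-n,0}<-L .
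\end{equation}
The number $\ell_n$ is a function $\ell_\gamma(y)$ of the point $y=x_{-n}$ and the word $\gamma=(g_{-n},\dots,g_{-1})$.

Call a word $\gamma$ \emph{admissible} for a cell $J$ if the compositions of all its initial subwords are defined on $J^+$, and if the logarithms of their absolute derivatives, as well as $\ln p_\gamma$, oscillate by at most $N^{-2}$ on $J^+$. For $y\in J$ put
\[
H(y)=\frac1L\sum_\gamma p_\gamma(y)\,\ell_\gamma(y),
\]
where the sum runs over the words of length $1,\dots,N$ that are admissible for $J$. For each length the $p_\gamma(y)$ sum to at most $1$. For admissible $\gamma$ the function $\ell_\gamma$ oscillates by at most $4N^{-2}$ on $J$. Therefore
\begin{equation}\label{e:H}
H\le CN/L\le Ct^{11/8},\qquad \operatorname{osc}_JH\le C/N\ \text{ for each cell } J .
\end{equation}

Let $F_n$ be the event that $(g_{-n},\dots,g_{-1})$ is admissible for the cell of $x_{-n}$. Then $\int H=L^{-1}\EE\sum_{n=1}^N\ell_n1_{F_n}$. Suppose that
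\[
\sum_{j=-N}^{-1}\zeta(B(x_j,9N^{-4}))\le N^{-2},
\]
which by \eqref{e:zeta} fails with probability at most $C/N$. Then \eqref{e:record} and Lemma~\ref{l:dist} show that $F_n$ holds for every $n\le N$ with $\ell_n>0$. Lemma~\ref{l:passage}, applied to the reversed chain, bounds $\PP(R_N<2L)$. We obtain
\begin{equation}\label{e:intH}
\int H\ge1-C\Big(\frac{L^2\ln N}N\Big)^{1/4}-\frac CN\ge1-Ct^{-1/32}\ln t .
\end{equation}

\medskip\noindent\textsc{Step 3: concatenation.} Suppose that $\ell_n>0$ and that $F_n$ and $A^{-n}_{t/2}$ hold. Let $J$ be the cell of $x_{-n}$. The image of the trap that ends at time $-n$ lies in $B(x_{-n},e^{-t/2})\subset J^+$. By \eqref{e:record} and admissibility, on $J^+$ we have $|G_{-n,j}'|\le e$ for $-n\le j\le0$ and $|G_{-n,0}'|\le e^{1-L}$. So the trap extends to a trap of depth $L$ that ends at time $0$. Consequently
\[
1_{A^0_L}\ge\frac1L\sum_{n=1}^N\ell_n\,1_{F_n}\,1_{A^{-n}_{t/2}} .
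\]
Given $x_{-n}$, the event $A^{-n}_{t/2}$ is independent of the later steps. Taking expectations yields $m(L)\ge\int Hw_{t/2}$. We restrict this integral to the cells retained in Step~1 and use \eqref{e:H}:
\[
m(L)\ge(1-2\eta)\,m\Big(\int H-\frac CN-Ct^{11/8}\,t^{-3/2}\ln^2t\Big).
\]
With \eqref{e:intH} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:traps}]
Take $r$ from Lemma~\ref{l:start}, take $t_0$ large, and put $t_{j+1}=t_j^{5/4}$. Since $\frac12\exp(-t_j^{1/8})\ge\exp(-t_{j+1}^{1/8})$, Lemma~\ref{l:step} applies inductively at every $t_j$. Hence
\[
\inf_tm(t)\ge m(t_0)\prod_{j\ge0}\big(1-t_j^{-1/40}\big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\textup{(ii)} and of Theorem~\ref{t:main2}\textup{(i)} for $\chi=0$]
All statements except the last one of Theorem~\ref{t:main}(ii) follow from Theorem~\ref{t:traps} and Lemma~\ref{l:cons}.

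For the last one, apply Theorem~\ref{t:traps} to the reversed chain. It gives $r>0$ such that, with positive probability, there are arbitrarily small intervals around $x_0$ that some $f^n_\omega$ maps onto an interval of length $2r$. These times $n$ tend to infinity as the intervals shrink. The function
\[
\beta(\omega,x)=\inf_{\delta>0}\ \limsup_{n\to\infty}\ \diam f^n_\omega\big(B(x,\delta)\cap[0,1]\big)
\]
satisfies $\beta(\sigma\omega,f_{\omega_0}(x))=\beta(\omega,x)$ almost everywhere. By ergodicity it is almost everywhere equal to a constant $\beta\ge2r$. For almost every $\omega$, each open interval thus contains a point $x$ with $\beta(\omega,x)=\beta$.
\end{proof}

\subsection{$\chi>0$ (Divergence)}

\begin{proof}[Proof of Theorems~\ref{t:main2}\textup{(ii)} and~\ref{t:main}\textup{(iii)}]
Let $\pi_x$ be the law of the past $(g_{-1},g_{-2},\dots)$ given $x_0=x$, and let $\pi=\int\pi_x\,dx$. For an interval $U$ with rational endpoints, let $\Gamma_U$ be the set of pasts for which every finite reversed word is defined on $U$ and the logarithm of its weight oscillates by at most $1$ on $U$. On $\Gamma_U$ we have $\pi_x\le e\,\pi_{x'}$ for almost all $x,x'\in U$, and so $\pi_x\le e|U|^{-1}\pi$.

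By Lemma~\ref{l:stable} for the reversed chain, the countably many sets $\Gamma_U\times U$ carry the joint law of the past and $x_0$. This law is therefore absolutely continuous with respect to $\pi\times\Leb$. Projecting to the symbols, we see that $\mu_\omega$ has a density $\rho_\omega$. The density of $\mu_{\omega,n}$ is the conditional expectation of $\rho_\omega$ given $\omega_{-n},\dots,\omega_{-1}$, so it converges to $\rho_\omega$ in $L^1(\PP\times\Leb)$. Hence $\EE(\mu_{\omega,n}\times\mu_{\omega,n})\to\mu^{(2)}$ in total variation. This proves Theorem~\ref{t:main2}(ii).

Let $Z$ be the set of $(\omega,x,y)$ with the property in Theorem~\ref{t:main}(iii). It depends only on the symbols $\omega_n$ with $n\ge0$, and it is invariant under the two-point skew product. As $\mu^{(2)}$ gives no mass to the diagonal, Birkhoff's theorem shows that $Z$ has full measure for $\PP\times\mu^{(2)}$. By invariance and convergence in total variation, it has full measure for $\PP\times\Leb\times\Leb$.
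\end{proof}

\section{Final remarks}\label{s:final}

\subsection{The hypotheses}

A random composition of interval exchange maps has $\chi=0$ and $\mu_\omega=\Leb$. So (E) cannot be omitted from Theorem~\ref{t:main2}.

Nor can Lebesgue measure be replaced by an arbitrary stationary measure. Let $f_0(x)=2x\bmod1$. Take a semicircle that carries a non-atomic $f_0$-invariant (Sturmian) measure $\nu$, see \cite{BuS}, and let $f_1$ be the inverse of $f_0$ restricted to this semicircle. Both maps are piecewise affine and preserve $\nu$, so the sample measures of $\nu$ equal $\nu$. Yet the exponent $(2p_0-1)\ln2$ can be zero or negative. At $p_0=\frac12$ the logarithm of the derivative is even a symmetric random walk. For discontinuous maps, therefore, fluctuations of the derivative do not suffice for synchronization.

\subsection{Higher dimensions}

The scenario does not carry over to piecewise affine maps in all dimensions. Divide $[0,1)^d$ into cubes $Q$ of side $\frac14$. At each step choose, independently, factors $s_1,\dots,s_d$ equal to $2$ with probability $p$ and to $\frac12$ otherwise, and a uniformly distributed vector $u_Q\in[0,1)^d$ for each cube. Apply the map
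\[
f(x)=(s_1x_1,\dots,s_dx_d)+u_Q \pmod 1,\qquad x\in Q .
\]
Lebesgue measure is stationary, and all Lyapunov exponents equal $(2p-1)\ln2$.

\begin{proposition}
Let $d\ge3$, and start two orbits at independent uniformly distributed points. If $p<\frac12$, their distance tends to zero almost surely. If $p\ge\frac12$, the time average of their distance converges almost surely to a constant that is bounded away from zero uniformly in $p$, and the two-point motion has an absolutely continuous stationary probability measure.
\end{proposition}

\begin{proof}
Let $\tau\ge0$ be the first time at which the points lie in different cubes. One step later they are again independent and uniformly distributed, so the motion splits into independent cycles of length $\tau+1$. Before time $\tau$, each step multiplies the coordinates $z_i$ of the difference by $s_i$.

Let $p\ge\frac12$. The event $\tau>n$ requires $d$ independent random walks to stay below the levels $\log_2(1/|z_i|)$ up to time $n$. Given the initial difference $z$, this has probability at most $\prod_iC(1+|\ln|z_i||)n^{-1/2}$. So $\PP(\tau>n)\le Cn^{-d/2}$ and $\EE\tau\le C$, uniformly in $p$. The normalized occupation measure of one cycle is stationary and absolutely continuous. The law of large numbers for the cycles gives the statement on time averages.

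Let $p<\frac12$. At each time $n\ge1$ the first point is uniformly distributed, independently of the initial points and the factors. Given these, the probability that $\tau=n$ is at most a constant times the length of the linearly evolved difference at time $n$. This length decays exponentially. Taking the initial difference small, we get $\PP(\tau=\infty)>0$. So almost surely some cycle is infinite, and the distance tends to zero in it.
\end{proof}

In this example the mean distance jumps at the transition, and the critical system is not intermittent.

\subsection{Open questions}

For multiplicatively dependent $M$ and $N$, an infinite absolutely continuous stationary measure of the critical two-point motion is constructed in \cite{HK}. We do not obtain such a measure for general systems. Also, the separation statement in Theorem~\ref{t:main}(ii) concerns intervals rather than individual pairs of points. Maps with critical points are not covered, and the example above leaves open which singular stationary measures synchronize.

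\appendix

\section{Birkhoff sums with small drift}\label{s:A}

Throughout this appendix the chain is lazy and satisfies (E). Write
\[
\cE(\varphi)=\EE\big(\varphi(x_1)-\varphi(x_0)\big)^2,\qquad \cD(\varphi)=\EE\big|\varphi(x_1)-\varphi(x_0)\big| .
\]
The weights are bounded below on their domains and the branches are bi-Lipschitz. The triangle inequality along the compositions that make up $T$ therefore gives
\begin{equation}\label{e:comp}
\|\varphi\circ T-\varphi\|_2\le C\cE(\varphi)^{1/2},\qquad \|\varphi\circ T-\varphi\|_1\le C\cD(\varphi).
\end{equation}
This is the path comparison of Dirichlet forms from \cite{DS}. If the identity has weight at least $\frac14$, then $P\varphi^2-(P\varphi)^2\ge\frac14(P\varphi-\varphi)^2$, so that
\begin{equation}\label{e:lazy}
\EE\big[(\varphi(x_1)-\varphi(x_0))^2\mid x_0\big]\le5\big(P\varphi^2-(P\varphi)^2\big)(x_0).
\end{equation}

\subsection{Equidistribution}

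The first lemma is a bound of the type used by Kipnis and Varadhan \cite{KV}. The second uses the decrease of entropy, in the spirit of Nash \cite{Nash}.

\begin{lemma}\label{l:poin}
For $\psi\in\BV$ and $F\in L^1$ we have $\big|\int\psi F-\int\psi\int F\big|\le C\|\psi\|_{\BV}\,\cD(F)$.
\end{lemma}

\begin{proof}
We have $\psi-\Pi\psi=\sum_{n\ge0}(I-K)K^n(\psi-\Pi\psi)$, and $\int F\,(I-K)u=\frac12\int u\,(F-F\circ T)$. By \eqref{e:LY} and \eqref{e:comp},
\begin{equation}\label{e:proj}
\Big|\int(\psi-\Pi\psi)F\Big|\le C\|\psi\|_{\BV}\,\cD(F).
\end{equation}
Put $y_i=\int h_iF$ and $\bar h_i=l^{-1}\sum_{n<l}P^{*n}h_i\in\BV$. By ergodicity $\bar h_i\to1$ in $L^1$ as $l\to\infty$. Fix $l$ so that all entries of the stochastic matrix $Q_{ij}=\int_{B_j}\bar h_i$ are positive. Since $\|F-P^nF\|_1\le n\cD(F)$, we have $|y_i-\int\bar h_iF|\le C\cD(F)$. Applying \eqref{e:proj} to $\bar h_i$ gives $|y_i-\sum_jQ_{ij}y_j|\le C\cD(F)$. As $Q$ is positive, $\max y_i-\min y_i\le C\cD(F)$.

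Now \eqref{e:proj} yields $|\int\psi F-y_1\int\psi|\le C\|\psi\|_{\BV}\cD(F)$. Comparing with the case $\psi=1$ finishes the proof.
\end{proof}

\begin{lemma}\label{l:equi}
Let $\rho$ be a bounded probability density.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\sum_{n\ge0}\cE\big(\sqrt{P^{*n}\rho}\big)\le C\ln\|\rho\|_\infty$.
\item Suppose $\cE(\sqrt\rho)\le\varepsilon\le\frac12$, and let $0<\eta<1$. In a partition of $(0,1)$ into $n$ intervals, those on which $\rho$ has average below $1-\eta$ have total length at most $C\varepsilon\eta^{-2}\ln^2(n/\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho_1=P^*\rho$, so that $\rho_1(x_1)=\EE[\rho(x_0)\mid x_1]$. From $a\ln(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$ we get
\[
\int\rho\ln\rho-\int\rho_1\ln\rho_1\ \ge\ X:=\EE\big(\sqrt{\rho(x_0)}-\sqrt{\rho_1(x_1)}\big)^2 .
\]
The identity branch alone gives $\|\sqrt\rho-\sqrt{\rho_1}\|_2^2\le2X$. Hence $\cE(\sqrt\rho)\le6X$. Sum over the iterates, and note that the entropies lie between $0$ and $\ln\|\rho\|_\infty$.

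(b) Let $A$ be the union of the intervals in question and put $y_j=\int\rho\,K^j1_A$. The function $u=K^j1_A$ satisfies $0\le u\le C$, and $y_{j+1}$ is the mean of $\int u\rho$ and $\int u\,(\rho\circ T)$. The triangle inequality in $L^2(u\,dx)$ and \eqref{e:comp} give
\[
\big|\sqrt{y_{j+1}}-\sqrt{y_j}\big|\le C\sqrt\varepsilon .
\]
By \eqref{e:LY} there is $j\le C\ln(n/\varepsilon)$ with $\|K^j1_A-\Pi1_A\|_\infty\le\varepsilon$. Since $\cD(\rho)\le2\sqrt\varepsilon$, Lemma~\ref{l:poin} gives $\int h_i\rho\ge1-C\sqrt\varepsilon$ for each $i$. Thus $y_j\ge|A|(1-C\sqrt\varepsilon)-\varepsilon$, and
\[
\sqrt{|A|}\le\sqrt{y_0}+C\sqrt\varepsilon\,\ln(n/\varepsilon).
\]
As $y_0\le(1-\eta)|A|$, the statement follows.
\end{proof}

\subsection{Introducing a small negative drift}

From here on $\chi=0$. We perturb the weights without changing the stationary measure.

\begin{lemma}\label{l:gauss}
There are $\kappa,\varepsilon_0>0$ and functions $q_g\in\BV$, vanishing outside $J_g$, with the following properties. For $0\le\varepsilon\le\varepsilon_0$ the weights $p_g-\varepsilon q_g\ge\frac12p_g$ define a conservative chain with exponent $-\kappa\varepsilon$. Let $\QQ$ be the law of the chain that starts in $\Leb$ and uses these weights with $\varepsilon=\varepsilon_j\in[0,\varepsilon_0]$ at step $j$. Then for $|\theta|\le1$,
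\[
\EE_\QQ\exp\Big(\theta\Big(S_n+\kappa\sum_{j<n}\varepsilon_j\Big)\Big)\le\exp(C\theta^2n).
\]
\end{lemma}

\begin{proof}
Start with all $q_g=0$. For each interval $J$ on which $T$ is given by one composition, transport the density $h_11_J$ step by step along this composition. If a step applies a branch $g$ to a density $u$, add $u$ to $q_g$. If it applies $g^{-1}$ to $u$, subtract $(g^{-1})_*u$ from $q_g$. Telescoping gives
\[
\sum_g(q_g-g_*q_g)=h_1-\cL h_1=0,\qquad \kappa:=\sum_g\int q_g\ln|g'|=\int h_1\ln|T'|>0 .
\]
Finally subtract the function $\sum_gq_g$ from the $q_g$ of the identity branch. Then $\sum_gq_g=\sum_gg_*q_g=0$ and $\kappa$ is unchanged. This proves the first statement for small $\varepsilon_0$.

Fix $\varepsilon$. For the rest of the proof $P$, $\EE$, $\cE$ and $\cD$ refer to the perturbed chain. Its forms dominate half of the original ones, so Lemma~\ref{l:poin} holds with a constant independent of $\varepsilon$. Let $b=S_1+\kappa\varepsilon$ and $P_\theta\varphi(x_0)=\EE[e^{\theta b}\varphi(x_1)\mid x_0]$. For $\|\varphi\|_2=1$,
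\[
\|P_\theta\varphi\|_2^2\le\|P\varphi\|_2^2+2\theta\,\EE\big[b\,P\varphi(x_0)\,\varphi(x_1)\big]+C\theta^2 .
\]
By \eqref{e:lazy}, $\|P\varphi\|_2^2\le1-\frac15\cE(\varphi)$. The expectation on the right differs by at most $C\cE(\varphi)^{1/2}$ from $\int\bar b\,\varphi^2$, where $\bar b(x_0)=\EE[b\mid x_0]$. The function $\bar b$ has mean zero and uniformly bounded $\BV$ norm. Lemma~\ref{l:poin} gives $|\int\bar b\,\varphi^2|\le C\cD(\varphi^2)\le C\cE(\varphi)^{1/2}$. Altogether
\[
\|P_\theta\varphi\|_2^2\le1-\tfrac15\cE(\varphi)+C|\theta|\,\cE(\varphi)^{1/2}+C\theta^2\le1+C\theta^2 .
\]
Multiplying $n$ of these operator norms proves the lemma.
\end{proof}

Taking all $\varepsilon_j=0$ and optimizing over $\theta$, we obtain for $n\ge2$ and $0\le u\le n$,
\begin{equation}\label{e:tail}
\PP\Big(\max_{k\le n}|S_k|>u\Big)\le2n\,e^{-cu^2/n},\qquad \EE\max_{0\le k\le n}S_k\le C\sqrt{n\ln n}.
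\end{equation}

\subsection{Passage times}

\begin{lemma}\label{l:passage}
For $L\ge1$ and $N\ge2$,
\[
\PP\Big(\max_{0\le k\le N}S_k\le L\Big)\le C\Big(\frac{L^2\ln N}N\Big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Lift the chain to $(0,1)\times\mathbb R$ by letting $g$ act as $(x,s)\mapsto(g(x),s+\ln|g'(x)|)$. The lift preserves $dx\,ds$, and all integrals below are taken with respect to this measure. Write $\hat P$, $\hat\cE$ and $\hat T$ for the lifted operator, form and expanding map. The bounds \eqref{e:comp} and \eqref{e:lazy} hold for the lift with the same proofs.

Let $V$ be a bounded function that vanishes for $s>0$. The strip $-2L\le s\le0$ is mapped into $s>0$ by $\hat T^l$ for some $l\le CL$. So on this strip $V=\sum_{j<l}(V-V\circ\hat T)\circ\hat T^j$. By \eqref{e:LY}, composition with $\hat T^j$ is bounded on $L^2$ uniformly in $j$. This gives the Hardy inequality
\begin{equation}\label{e:hardy}
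\int_{-2L\le s\le0}V^2\le CL^2\,\hat\cE(V).
\end{equation}

Put $W_n=\max_{0\le k\le n}S_k$ and $\varphi_n(x,s)=\PP(s+W_n>0\mid x_0=x)$. Then $\varphi_{n+1}=\hat P\varphi_n$ for $s\le0$ and $\varphi_{n+1}=1$ for $s>0$. Also $\varphi_n\le\varphi_{n+1}$ and $\int(\varphi_{n+1}-\varphi_n)=\EE W_{n+1}-\EE W_n$.

If a bounded function $F$ equals $0$ for $s$ near $-\infty$ and $1$ for $s$ near $+\infty$, then $\int(\hat PF-F)=\chi=0$. We use this for $F=\varphi_n^2$ and for $F=\varphi_n$. With \eqref{e:lazy},
\begin{align*}
\tfrac15\hat\cE(\varphi_n)&\le\int\big(\varphi_n^2-(\hat P\varphi_n)^2\big)\le\int\big(\varphi_{n+1}^2-(\hat P\varphi_n)^2\big)\\
&\le2\int(\varphi_{n+1}-\hat P\varphi_n)=2(\EE W_{n+1}-\EE W_n).
\end{align*}
By \eqref{e:tail} there is $n<N$ with $\hat\cE(\varphi_n)\le C\sqrt{(\ln N)/N}$. For $s\le-L$ we have
\[
\int_0^1(1-\varphi_n(x,s))\,dx=\PP(W_n\le-s)\ge\PP(W_N\le L).
\]
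Apply \eqref{e:hardy} to $V=1-\varphi_n$ and use the Cauchy--Schwarz inequality in $x$. We get $L\,\PP(W_N\le L)^2\le CL^2\sqrt{(\ln N)/N}$, as required.
\end{proof}

\end{document}
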